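\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title{Wireless Network Control with Secrecy:\\ Capacity and the Exact Cost of Finite Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a fading uplink in which every node sends private and open traffic to a base station, and private traffic must be hidden from all other nodes. Koksal, Ercetin and Sarikaya gave a controller that, with average backlog $B$, comes within $O(1/B)$ of the best utility of per-block wiretap coding. We first determine the secrecy capacity region for any level of cross-channel state information. It can be much larger than both the per-block region and the rates of private opportunistic scheduling. We then give a controller that does not know the channel distribution, lets every packet be decoded in its own block, and never queues more than $B$ at a node. For smooth utilities it comes within $O(1/B^2)$ of the best utility over the capacity region. Finally, for a class of channels that includes Rayleigh fading and for generic smooth, strictly concave utilities, we prove that the smallest possible loss is $(\Gamma^*+o(1))/B^2$. We identify $\Gamma^*$ for any number of nodes and show that the optimum is attainable without knowledge of the distribution.
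\end{abstract}

\section{Introduction}

Fading creates secrecy on a wiretap channel \cite{Wyner,LH}. Gopala, Lai and El Gamal \cite{GLE} showed that a single link can harvest the positive part of its rate advantage over an eavesdropper in every block, even without knowing the eavesdropper's gain. Secure broadcasting over fading channels was studied in \cite{KTW}. The secrecy gained in good blocks can also be stored as key and spent later, which removes the need for long decoding delays \cite{Khalil,Gungor,Mao}.

Koksal, Ercetin and Sarikaya \cite{KES} brought secrecy into multiuser network control. They proposed \emph{private opportunistic scheduling} (POS), which codes over many blocks. They also proposed a dynamic controller, built on the drift method of \cite{GNT}, which codes each block separately. Their main control theorem \cite[Thm.~4]{KES} attains a utility loss $\varepsilon$ with average backlog $O(1/\varepsilon)$. The loss is measured against per-block coding, and exact channel state information (CSI) is required on the cross channels. With imperfect CSI, a fixed fraction of the private packets is exposed. A later hybrid ARQ scheme \cite{HARQ} also works under an outage constraint.

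Better tradeoffs are known in related problems without secrecy. For power minimization, Berry and Gallager \cite{BG} proved that a backlog of $\Omega(\varepsilon^{-1/2})$ is necessary. Neely \cite{Neely} extended this bound to many users and achieved $O(\varepsilon^{-1/2}\log(1/\varepsilon))$. Learning-aided methods \cite{HLH,CLG} reach $O(\varepsilon^{-1/2}\log^2(1/\varepsilon))$ for smooth network problems. Recently, Qu and Varma \cite{QV} obtained the order $\Theta(\varepsilon^{-1/2})$ for a single exponential server with known parameters. A sharp constant is known in a one-dimensional Brownian pursuit problem \cite{LS}. For coupled queues, we know of no earlier result that removes the logarithm or identifies the constant.

In this paper we determine both the right benchmark for the problem of \cite{KES} and the price of approaching it with finite buffers. Theorem~\ref{thm:cap} gives the capacity region. It is a multiuser extension of \cite{GLE}, and it shows that the sum-rate optimality of POS claimed in \cite[Thm.~2]{KES} fails in general. Theorem~\ref{thm:alg} gives an explicit controller that attains this region with a \emph{deterministic} backlog bound of $O(\varepsilon^{-1/2})$ for smooth utilities, under every fading law. Theorem~\ref{thm:univ} shows that the best utility for each buffer size can be attained without knowing the law. Our main result, Theorem~\ref{thm:exact}, gives the exact asymptotics of this best utility. Theorems~\ref{thm:alg} and \ref{thm:exact} also show that the optimal order is $\Theta(\varepsilon^{-1/2})$ in the per-block model of \cite{KES} itself.

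\section{Problem Model}

There are $n\ge1$ transmitting nodes. Node $j$ is overheard by a nonempty finite set $\mathcal E_j$ of listeners, consisting of the other nodes and possibly some passive ones. Time is divided into blocks of $N_1$ complex channel uses. One node is scheduled in each block, and $I_j(k)$ indicates that node $j$ is scheduled in block $k$. Its codeword has energy at most $N_1P$. The base station and listener $i$ receive it with power gains $h_j(k)$ and $h_{ji}(k)$, in unit Gaussian noise. Put
\[
R_j=\log_2(1+Ph_j),\qquad R_{ji}=\log_2(1+Ph_{ji}).
\]
We assume $\E h_j<\infty$, so that $R_j$ has finite moments of all orders.

At the start of block $k$ the controller observes a vector $S(k)$ that determines every $R_j(k)$. The pairs formed by the gains and $S(k)$ are iid over blocks, with an arbitrary joint law. Define
\[
C_{ji}(k)=\E\big[\,[R_j(k)-R_{ji}(k)]^+\,\big|\,S(k)\big].
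\]
This covers perfect CSI, noisy estimates, and uplink-only CSI. As in \cite{KES}, the posterior law of the cross gains is available, so $C_{ji}$ is a known function of $S$. A policy is \emph{prior-free} if it uses no other knowledge of the law.

Scheduling and rate decisions depend causally on $S$ and on public randomness. Messages are independent uniform bits. Nodes neither relay nor jam, and received signals are not fed back. Let $G$ collect all gains, all CSI and all public randomness; every receiver may use $G$. The \emph{leakage} of the private bits $W_j$ to listener $i$ is $I(W_j;Y_i\mid G)$, where $Y_i$ is everything that $i$ observes. A vector $\lambda=(\lambda_j^p,\lambda_j^o)_j$ of private and open rates is \emph{achievable} if there are codes over $T$ blocks, with $N=N_1T\to\infty$, whose rates tend to $\lambda$, whose error probability tends to zero, and whose leakages are $o(N)$.

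\section{Achievable Rates and Private Scheduling}

\subsection{The Capacity Region}

A stationary scheduler is a probability vector $\pi(S)=(\pi_j(S))_j$. Let $x(\pi)$ have entries $x_j=\E[\pi_jR_j]$ and $x_{ji}=\E[\pi_jC_{ji}]$. The set $\mathcal X$ of all such vectors is convex, and it is compact by weak-$*$ compactness of the set of schedulers. Define
\[
\mathcal L(x)=\{\lambda\ge0:\ \lambda_j^p\le x_{ji},\ \ \lambda_j^p+\lambda_j^o\le x_j\ \text{ for all } j,\ i\in\mathcal E_j\},
\qquad \cC=\bigcup_{x\in\mathcal X}\mathcal L(x).
\]

\begin{theorem}\label{thm:cap}
The set of achievable rate vectors is $\cC$. The largest private sum rate is
\begin{equation}\label{eq:sum}
\min_v\ \E\Big[\max_j\sum_{i\in\mathcal E_j}v_{ji}C_{ji}\Big],
\end{equation}
where each $(v_{ji})_i$ ranges over probability vectors.
\end{theorem}

The proof is in Appendix~\ref{app:cap}. The direct part uses the next lemma, which is proved in Appendix~\ref{app:code}. It combines the key-queue idea of \cite{Khalil,Gungor} with privacy amplification \cite{BBCM} and a first-difference argument from streaming source coding \cite{DCS}.

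\begin{lemma}\label{lem:code}
Fix $T$ and causally chosen amounts $D_j^p(k),D_j^o(k)\ge0$ with $D_j^p+D_j^o\le I_jR_j$. There is a causal code, not depending on the cross gains, that delivers $N_1(D_j^\tau(k)-o(1))$ bits of type $\tau\in\{p,o\}$ in block $k$. These bits are decoded at the end of block $k$, with error probability tending to zero as $N_1\to\infty$. Consider any realization of the gains and decisions for which
\begin{equation}\label{eq:prefix}
\sum_{t\le k}D_j^p(t)\le\sum_{t\le k}I_j(t)[R_j(t)-R_{ji}(t)]^+\qquad\text{for all }k\le T,\ i\in\mathcal E_j .
\end{equation}
Then the joint law of all private bits of node $j$ and the view of any listener approaches the product of its marginals in total variation.
\end{lemma}

\subsection{Comparison with Earlier Schemes}

With uplink-only CSI and cross gains independent of the uplink gains, POS attains the sum rate $\E\max_j[R_j-\max_i\E R_{ji}]^+$. By Jensen's inequality, $C_{ji}\ge[R_j-\E R_{ji}]^+$. Equality holds when the cross channels do not fade, and POS is then optimal. Under independent Rayleigh fading the inequality is strict almost surely, so \eqref{eq:sum} strictly exceeds the POS rate. The converse in \cite{KES} credits a listener with rate $R_{ji}$ even in blocks where this exceeds the transmitted rate.

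The dynamic controller of \cite{KES} uses perfect CSI and \emph{per-block coding}, that is, $D_j^p\le I_jC_{j0}$ with $C_{j0}=\min_iC_{ji}$. Its rate region $\cC_0\subseteq\cC$ is obtained by replacing the family $(C_{ji})_i$ with the single function $C_{j0}$.

\section{Dynamic Control of Private Communications}

From now on, amounts of data are measured in units of $N_1$ bits, and $N_1\to\infty$ is taken first. In block $k$ a policy admits $A_j^\tau(k)\ge0$ and delivers $0\le D_j^\tau(k)\le Q_j^\tau(k)$, subject to $D_j^p+D_j^o\le I_jR_j$. The queues start empty and obey
\[
Q_j^\tau(k+1)=Q_j^\tau(k)-D_j^\tau(k)+A_j^\tau(k).
\]
Dropping the superscript means summing over both types. Strings that the code remembers after delivering them are not counted as backlog.

The utilities $U_j^\tau$ are continuous, concave and nondecreasing, and they vanish at zero. Write $U(\lambda)=\sum_{j,\tau}U_j^\tau(\lambda_j^\tau)$ and $U^*=\max_{\cC}U$. The utility of block $k$ is $g(k)=U(A(k))$, which is the quantity optimized by the flow controller and in the proof of \cite[Thm.~4]{KES}. The \emph{loss} of a policy is
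\[
U^*-\liminf_{T\to\infty}\frac1T\sum_{k\le T}\E g(k).
\]

We call a policy \emph{admissible} if
\[
\limsup_{T\to\infty}\frac1T\sum_{k\le T}\E[D_j^p(k)-I_j(k)C_{ji}(k)]\le0\qquad\text{for all }j,i.
\]
By \eqref{eq:conv} below, this is necessary for reliable communication with a vanishing leakage rate, whatever code is used. Our lower bounds apply to all admissible policies.

Our constructions meet a stronger requirement. An admissible policy is \emph{$\gamma$-secure} if, with probability at least $1-\gamma$, \eqref{eq:prefix} holds for all nodes and all $k<\infty$. Thus $\gamma$ bounds the probability that an outage \emph{ever} occurs. Any $\gamma\in(0,1)$ may be chosen below, and $\gamma=0$ is allowed with perfect CSI.

\subsection{An Explicit Prior-Free Controller}

For weights $\theta=(u,v)$, the \emph{index rule} $J_\theta$ schedules the first node that maximizes
\[
\iota_j=u_jR_j+\sum_iv_{ji}C_{ji}.
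\]
For $b\ge4$, let $\psi(x)$ be the projection onto $[-1,1]$ of
\[
\frac{b}{(b-x)^2}-\frac{b}{x^2},\qquad 0<x<b,
\]
extended by $-1$ on the left and $1$ on the right. Then $\psi=-1$ on $(-\infty,\sqrt b/2]$ and $\psi=1$ on $[b-\sqrt b/2,\infty)$.

\noindent{\bf Control Algorithm:} Let $B\ge8$ and $b=B/2$. Admit nothing in block $1$. Epoch $\ell\ge1$ consists of the blocks $2^\ell\le k<2^{\ell+1}$.

\noindent{\bf (1) Learning:} At the start of an epoch, let $\hat x(\cdot)$ be $x(\cdot)$ computed from the empirical law of the past states. Maximize $U(\hat\lambda)$ over mixtures $\hat\pi$ of index rules with rational weights, and over $\hat\lambda\in\mathcal L(\hat x(\hat\pi))$ with entries at most $\sqrt b/4$. This is a finite-dimensional concave program. Write $\hat x=\hat x(\hat\pi)$.

\noindent{\bf (2) Scheduling:} In each block, draw an index rule afresh from $\hat\pi$ and apply it. Offer the service $s_j^\tau=(\hat\lambda_j^\tau/\hat x_j)I_jR_j$, where $0/0=0$, and deliver $D_j^\tau=\min(Q_j^\tau,s_j^\tau)$.

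\noindent{\bf (3) Flow control:} Keep counters $Z_j^\tau$, initially zero, and set
\[
a_j^\tau(k)=\hat\lambda_j^\tau\big(1-\psi(Z_j^\tau(k))\big),\qquad
Z_j^\tau(k+1)=[Z_j^\tau(k)-s_j^\tau(k)]^++a_j^\tau(k).
\]

\noindent{\bf (4) Secrecy budget:} Admit $A_j^o=a_j^o$ and
\begin{equation}\label{eq:budget}
A_j^p(k)=\min\Big\{a_j^p(k),\ \Big[\min_i\sum_{t\le k}I_j(t)C_{ji}(t)-m_j(k)-\sum_{t<k}A_j^p(t)\Big]^+\Big\}.
\end{equation}
The margin $m_j$ is zero with perfect CSI. Otherwise, with $n_0=\sum_j|\mathcal E_j|$,
\[
m_j(k)=\min_{r\in\{1,2,\dots\}}\Big\{\frac1{8r}\sum_{t\le k}I_j(t)R_j(t)^2+r\ln\frac{2^rn_0}{\gamma}\Big\}.
\]

The \emph{per-block variant} uses $C_{j0}$ in Step (1), omits Step (4), and offers
\[
s_j^p=\frac{\hat\lambda_j^p}{\hat x_{j0}}I_jC_{j0},\qquad
s_j^o=\frac{\hat\lambda_j^o}{\hat x_j-\hat\lambda_j^p}(I_jR_j-s_j^p).
\]
It needs no coding across blocks.

\subsubsection*{Optimality of the Control Algorithm}
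The analysis rests on two lemmas. Let $\Phi(x)=\int_{b/2}^x\psi$, so that $0\le\Phi\le b$ on $[0,b]$.

\begin{lemma}\label{lem:drift}
There are absolute constants $c_0,c_1>0$ with the following property. For $0<\mu\le c_1\sqrt b$, any real $x$ and any random variable $\xi$ with a finite fifth moment,
\[
\E\Phi\big(x-\mu\psi(x)+\xi\big)-\Phi(x)\le-\frac\mu2\psi(x)^2+\psi(x)\E\xi
+\frac{c_0}{b^2}\Big(\frac{(\E\xi^2)^4}{\mu^3}+\E\xi^2+\E|\xi|^5\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:budget}
For any causal schedule and any causal $a_j^p\ge0$, rule \eqref{eq:budget} yields a $\gamma$-secure policy. Moreover, $\E m_j(T)=o(T)$ and
\[
\sum_{k\le T}(a_j^p-A_j^p)(k)\le m_j(T)+\max_{k\le T}\max_i\Big[\sum_{t\le k}(a_j^p-I_jC_{ji})(t)\Big]^+ .
\]
\end{lemma}

\begin{theorem}\label{thm:alg}
The algorithm is prior-free and $\gamma$-secure, and $Q_j(k)\le B$ for all $j,k$. For every channel law its loss is at most $c/B$. If the utilities have locally $\alpha$-H\"older derivatives on $(0,\infty)$, where $0<\alpha\le1$, its loss is at most
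\[
c/B^{1+\alpha}.
\]
The constant $c$ depends only on the law and the utilities. The same bounds hold for the per-block variant, with $U^*$ replaced by $\max_{\cC_0}U$.
\end{theorem}

These three statements are proved in Appendix~\ref{app:alg}.

\subsection{The Exact Cost of Finite Buffers}

Let $\Delta(B)$ be the infimum of the loss over all admissible policies with $Q_j(k)\le B$ for all $j,k$. These policies may know the channel law.

\begin{theorem}\label{thm:univ}
Suppose the utilities are Lipschitz. For every $B>0$ there is a prior-free, $\gamma$-secure policy with $Q_j(k)\le B$ whose loss equals $\Delta(B)$ under every channel law.
\end{theorem}

The proof, in Appendix~\ref{app:univ}, uses an exhaustive search, so this policy is not meant to be practical.

We now evaluate $\Delta(B)$. For the rest of this section, assume that every utility is $C^2$ on $[0,\infty)$, with $U'>0$, $U''<0$ and $U'(\infty)=0$. For $\theta=(u,v)$ with $u>0$ and $v\ge0$, define the prices $q_j^o=u_j$ and $q_j^p=u_j+\sum_iv_{ji}$. Let $a_j^\tau(\theta)$ maximize $U_j^\tau(a)-q_j^\tau a$ over $a\ge0$. Set
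\[
F(\theta)=\E\max_j\iota_j,\qquad
\Psi(\theta)=F(\theta)+\sum_{j,\tau}\big[U_j^\tau(a_j^\tau(\theta))-q_j^\tau a_j^\tau(\theta)\big].
\]
Let $s_\theta=(R_j1\{J_\theta=j\})_j$ be the service vector of the index rule, and let $\Sigma(\theta)$ be its covariance matrix.

We call the fading \emph{regular} if all $\E C_{ji}>0$ and the following hold for $u>0$, $v\ge0$: the largest index is almost surely unique, $\Sigma(\theta)$ is positive definite, and $\nabla_u^2F$ exists and is continuous in $\theta$.

\begin{lemma}\label{lem:ray}
Independent Rayleigh fading is regular with perfect CSI and with uplink-only CSI. With perfect CSI it remains regular when $(C_{ji})_i$ is replaced by $C_{j0}$.
\end{lemma}

The proof is in Appendix~\ref{app:ray}.

Under regular fading Slater's condition holds, so Lagrange duality gives $\min\Psi=U^*$. The optimal multipliers have $u>0$ because $(U_j^o)'>0$. Writing $a_\theta=(a_j^p(\theta)+a_j^o(\theta))_j$, we have
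\[
\nabla_u\Psi(\theta)=\E s_\theta-a_\theta,
\]
and this vanishes at every minimizer. A flow is \emph{marginal} if $q_j^\tau=(U_j^\tau)'(0)$. At a minimizer define
\[
K(\theta)=\nabla_u^2F(\theta)+\diag_j\Big(\sum_{\tau:\ q_j^\tau\le(U_j^\tau)'(0)}\frac1{|(U_j^\tau)''(a_j^\tau(\theta))|}\Big).
\]
This matrix is positive definite, because $F$ is convex and $a_\theta=\E s_\theta>0$. When no flow is marginal, $K=\nabla_u^2\Psi$. Finally, let
\begin{equation}\label{eq:Gamma}
\cH f=\tfrac12\tr(\Sigma\nabla^2f)-\tfrac12\nabla f^{\!\top}K\nabla f,\qquad
\Gamma(\theta)=\sup_{f\in C^\infty(\mathbb R^n)}\ \min_{x\in[0,1]^n}\cH f(x),
\end{equation}
and let $\Gamma^*$ be the supremum of $\Gamma(\theta)$ over the minimizers of $\Psi$. The number $\Gamma(\theta)$ is an ergodic constant of the kind studied by Lasry and Lions \cite{LL} for diffusions confined to a domain.

\begin{theorem}\label{thm:exact}
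Suppose the fading is regular.
\begin{enumerate}
\item[(a)] We have $\liminf_{B\to\infty}B^2\Delta(B)\ge\Gamma^*$. If no flow is marginal at any minimizer of $\Psi$, then
\[
\lim_{B\to\infty}B^2\Delta(B)=\Gamma^* .
\]
\item[(b)] At every minimizer, and for every diagonal matrix $\diag(\kappa_j)\succeq K$,
\[
0<\frac{\pi^2}2\sum_j\frac{\Sigma_{jj}^2}{\kappa_j}\le\Gamma(\theta)\le\frac{\pi^2}2\tr(\Sigma K^{-1}\Sigma).
\]
\item[(c)] At every minimizer and for every $j$, each admissible policy with $\limsup_T\frac1T\sum_{k\le T}\sum_l\E Q_l(k)\le B$ has loss at least
\[
\Big(\frac{\Sigma_{jj}^2}{128K_{jj}}-o(1)\Big)\frac1{B^2}.
\]
The same holds for per-block policies, with all quantities and regularity defined using $C_{j0}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:exact}. By part (c) and Theorem~\ref{thm:alg}, the optimal loss is $\Theta(B^{-2})$ also under the average-backlog criterion of \cite{KES}, with or without per-block coding. This covers the Rayleigh channels and logarithmic utilities used in that paper.

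\section{Examples}

\emph{The gain in rate.} Let $n\ge2$ and $R_j\equiv1$, and let the $R_{ji}$ be independent and uniform on $\{0,2\}$. POS has private sum rate $0$. Per-block coding with perfect CSI has private sum rate at most $n2^{1-n}$, since it needs a node that no other node hears. By Theorem~\ref{thm:cap}, the private sum capacity is $1/2$ with no cross-channel CSI at all.

\emph{A single transmitter.} For $n=1$ the bounds in Theorem~\ref{thm:exact}(b) coincide. Take $U^p(a)=\kappa\ln(1+a)$ and $U^o(a)=\ln(1+a)$. Suppose that $R_1$ is not constant and that the optimal rates $\lambda^p,\lambda^o$ are positive. Then
\[
\Delta(B)\sim\frac{\pi^2\,\mathrm{Var}(R_1)^2}{2\big[(1+\lambda^p)^2/\kappa+(1+\lambda^o)^2\big]B^2}.
\]
The factor $\pi^2$ has the same origin as in the pursuit problem of \cite{LS}.

\emph{Smoothness is needed.} Let $n=1$, let $R_1$ be uniform on $\{0,2\}$, and let the listener be at least as strong as the base station. Take $U^o(a)=\min(a,1)$, so that $U^*=1$. For the open queue, put $d=[1-A]^+$. Any policy satisfies
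\[
Q(k+1)+d\ge[Q(k)-R_1]^++1\ge|Q(k)-R_1+1|.
\]
Squaring and using $Q\le B$ gives $\E Q(k+1)^2+(2B+1)\E d\ge\E Q(k)^2+1$. Hence $\Delta(B)\ge1/(2B+1)$, and the $O(1/B)$ bound of Theorem~\ref{thm:alg} cannot be improved for general concave utilities.

\section{Conclusions}

We found the capacity region of the scheduled uplink with private and open traffic. The region can be approached without channel priors, with single-block decoding and with bounded queues. For regular fading and generic smooth, strictly concave utilities, a buffer of size $B$ costs $(\Gamma^*+o(1))/B^2$ in utility.

We determined only the order of the loss, and not its constant, in three cases: average backlog constraints, per-block coding, and marginal flows. The cost of also limiting the memory of the encoder remains open.

\begin{thebibliography}{99}
\bibitem{KES} C.~E. Koksal, O.~Ercetin, and Y.~Sarikaya, ``Control of wireless networks with secrecy,'' \emph{IEEE/ACM Trans. Netw.}, vol.~21, pp.~324--337, 2013; arXiv:1101.3444.
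\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.
\bibitem{LH} S.~K. Leung-Yan-Cheong and M.~E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
\bibitem{GLE} P.~K. Gopala, L.~Lai, and H.~El Gamal, ``On the secrecy capacity of fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{KTW} A.~Khisti, A.~Tchamkerten, and G.~W. Wornell, ``Secure broadcasting over fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{Khalil} K.~Khalil, O.~O. Koyluoglu, H.~El Gamal, and M.~Youssef, ``Opportunistic secrecy with a strict delay constraint,'' \emph{IEEE Trans. Commun.}, vol.~61, 2013.
\bibitem{Gungor} O.~Gungor, J.~Tan, C.~E. Koksal, H.~El Gamal, and N.~B. Shroff, ``Secrecy outage capacity of fading channels,'' arXiv:1112.2791.
\bibitem{Mao} Z.~Mao, C.~E. Koksal, and N.~B. Shroff, ``Achieving full secrecy rate with low packet delays: An optimal control approach,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, 2013.
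\bibitem{GNT} L.~Georgiadis, M.~J. Neely, and L.~Tassiulas, ``Resource allocation and cross-layer control in wireless networks,'' \emph{Found. Trends Netw.}, vol.~1, 2006.
\bibitem{HARQ} Y.~Sarikaya, O.~Ercetin, and C.~E. Koksal, ``Wireless network control with privacy using hybrid ARQ,'' in \emph{Proc. IEEE ISIT}, 2012.
\bibitem{BG} R.~A. Berry and R.~G. Gallager, ``Communication over fading channels with delay constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.
\bibitem{Neely} M.~J. Neely, ``Optimal energy and delay tradeoffs for multiuser wireless downlinks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{HLH} L.~Huang, X.~Liu, and X.~Hao, ``The power of online learning in stochastic network optimization,'' in \emph{Proc. ACM SIGMETRICS}, 2014.
\bibitem{CLG} T.~Chen, Q.~Ling, and G.~B. Giannakis, ``Learn-and-adapt stochastic dual gradients for network resource allocation,'' arXiv:1703.01673.
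\bibitem{QV} T.~Qu and S.~M. Varma, ``Efficiency--reward trade-off in queues with dynamic arrivals,'' arXiv:2602.00351, 2026.
\bibitem{LS} M.~Lifshits and E.~Setterqvist, ``Energy of taut strings accompanying Wiener process,'' arXiv:1405.1651.
\bibitem{BBCM} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, 1995.
\bibitem{DCS} S.~C. Draper, C.~Chang, and A.~Sahai, ``Lossless coding for distributed streaming sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{LL} J.-M. Lasry and P.-L. Lions, ``Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints,'' \emph{Math. Ann.}, vol.~283, 1989.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
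\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner, \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{BS} G.~Barles and P.~E. Souganidis, ``Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations,'' \emph{SIAM J. Math. Anal.}, vol.~32, 2001.
\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

Fix the gains and decisions, and drop the index $j$ from the lengths. Put
\[
l_k=\lfloor(N_1-N_1^{3/4})I_j(k)R_j(k)\rfloor,\qquad n_k^\tau=\lfloor(N_1-N_1^{7/8})D_j^\tau(k)\rfloor .
\]
In block $k$ the node sends a string $V_k\in\mathbb F_2^{l_k}$ with an ordinary channel code. The back-off from capacity is much larger than $\sqrt{N_1}$, so the error probability can be made to vanish \cite{PPV}.

Choose independent public matrices: $H_k$ uniform among invertible $l_k\times l_k$ matrices, and $H_{kt}$ uniform of size $n_k^p\times l_t$ for $t<k$. Given the new private bits $W_k$ and open bits $O_k$, define $V_k$ by
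\[
H_kV_k=\Big(W_k+\sum_{t<k}H_{kt}V_t,\ \ O_k,\ \ \text{fresh uniform bits}\Big).
\]
The base station recovers $W_k$ and $O_k$ from $V_1,\dots,V_k$. For fixed matrices the map from inputs to $V$ is a bijection. Hence the $V_k$ are independent, uniform, and independent of the matrices.

Fix a listener $i$. Blocks used by other nodes carry no information about $V$. Given the listener's observations, the $V_k$ are independent, with posteriors $p_k$. Let $b_k=[l_k-N_1R_{ji}(k)-N_1^{3/4}]^+$. We claim that
\[
\Pr\big(p_k(V_k)>2^{-b_k}\big)\to0 .
\]
This is trivial if $b_k=0$. Otherwise, let $w(y|x)$ be the channel density and $p_Y$ the output density. The event says that $\log_2(w/p_Y)>N_1R_{ji}+N_1^{3/4}$. Let $\varphi$ be the iid Gaussian density of variance $1+Ph_{ji}$. For every codeword, $\log_2(w/\varphi)$ has mean at most $N_1R_{ji}$ and variance $O(N_1)$. Also $\Pr(\log_2(\varphi/p_Y)>t)\le2^{-t}$. The claim follows from Chebyshev's inequality.

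Delete from each $p_k$ the atoms larger than $2^{-b_k}$. Let $\tilde p$ be the product of what remains, and let $\zeta$ be its mass, so that $\E\zeta\to1$. Write $\bar n_k=\sum_{t\le k}n_t^p$ and $\bar b_k=\sum_{t\le k}b_t$.

Suppose two sequences $V,V'$ agree in exactly their first $k$ blocks. They produce the same $W$ with probability at most $2^{\bar n_k-\bar n_T}$: use the randomness of $H_{k+1}$ in block $k+1$, and that of $H_{t,k+1}$ in each later block $t$. Such pairs have $\tilde p\otimes\tilde p$-mass at most $2^{-\bar b_k}$. If $\tilde p_H$ is the image of $\tilde p$ under $V\mapsto W$, it follows that
\[
2^{\bar n_T}\,\E_H\sum_w\big(\tilde p_H(w)-\zeta2^{-\bar n_T}\big)^2\le\sum_{k:\ \bar n_k>0}2^{\bar n_k-\bar b_k}.
\]
By \eqref{eq:prefix},
\[
\bar n_k-\bar b_k\le-N_1^{7/8}\sum_{t\le k}D_j^p(t)+O(N_1^{3/4}),
\]
so the right side tends to zero. The Cauchy--Schwarz inequality now gives convergence in total variation. \hfill$\blacksquare$

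\section{Proof of Theorem~\ref{thm:cap}}\label{app:cap}

\emph{Converse.} Let $W$ consist of the private bits delivered by node $j$. Their number $l$ may depend on $G$. Let $Y_b$ be the observation of the base station. Reliability and leakage depend only on the marginal channels. We may therefore couple the noises so that, in each block, the weaker of the base station and listener $i$ is a degraded version of the stronger. Then
\[
\E l=H(W|G)\le I(W;Y_i|G)+I(W;Y_b|Y_i,G)+H(W|Y_b,G).
\]
Since the channel is memoryless, the middle term is at most $\sum_kI(X(k);Y_b(k)|Y_i(k),G)$, where $X(k)$ is the input of node $j$. By the Gaussian wiretap bound \cite{LH}, the $k$th summand is at most $N_1\E[I_j[R_j-R_{ji}]^+]=N_1\E[I_jC_{ji}]$. Fano's inequality gives
\begin{equation}\label{eq:conv}
\E l\le N_1\sum_{k\le T}\E[I_j(k)C_{ji}(k)]+I(W;Y_i|G)+1+\E[l\,1\{\text{error}\}].
\end{equation}
The ordinary channel converse bounds the total rate of node $j$ by $T^{-1}\sum_k\E[I_jR_j]+o(1)$. Take $\pi_j(s)=T^{-1}\sum_k\E[I_j(k)\mid S(k)=s]$. Since $\cC$ is closed, every achievable vector lies in $\cC$.

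\emph{Direct part.} Let $\lambda\in\mathcal L(x(\pi))$ and schedule with $\pi$. Use $D_j^\tau=(\lambda_j^\tau/x_j)I_jR_j$, except that no private data is sent in the first $\varepsilon T$ blocks. By the strong law, all partial sums up to time $T$ are within $o(T)$ of their means. Hence, with probability tending to one, \eqref{eq:prefix} holds and the delivered rates are at least $(1-2\varepsilon)\lambda$.

Apply Lemma~\ref{lem:code} to messages of these rates, padded with random bits. When \eqref{eq:prefix} holds, vanishing total variation gives leakage $o(N_1)$. Otherwise the leakage is at most the message length. Let $N_1\to\infty$, then $T\to\infty$, then $\varepsilon\to0$.

Finally, the private sum capacity is $\max_{x\in\mathcal X}\min_v\sum_{j,i}v_{ji}x_{ji}$. The minimax theorem turns this into \eqref{eq:sum}. \hfill$\blacksquare$

\section{Proofs of Lemmas~\ref{lem:drift} and \ref{lem:budget} and Theorem~\ref{thm:alg}}\label{app:alg}

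In the remaining appendices, $c$ denotes a constant that may change from line to line. We write $\E_k$ for expectation given everything before block $k$.

\subsection{Proof of Lemma~\ref{lem:drift}}

Let $\nu=|\psi|+4/b\le2$. Where $|\psi|<1$, put $d=\min(x,b-x)$. Then $b/d^2\le\nu$ and $\psi'\le4b/d^3$. Hence $0\le\psi'\le4b^{-1/2}\nu^{3/2}$ almost everywhere, and $\nu^{-1/2}$ is Lipschitz with constant $2b^{-1/2}$. It follows that $\nu(x+y)\le4\nu(x)$ for $|y|\le\sqrt b/6$.

For larger $|y|$, the first-order Taylor remainder of $\Phi$ is at most $2|y|\le2\cdot6^4|y|^5/b^2$. Thus, for all $y$ and with $\psi=\psi(x)$,
\[
\Phi(x+y)-\Phi(x)\le\psi y+c\big(b^{-1/2}|\psi|^{3/2}+b^{-2}\big)y^2+cb^{-2}|y|^5 .
\]
Put $y=-\mu\psi+\xi$. If $c_1$ is small, the remainder terms coming from $\mu\psi$ total at most $\mu\psi^2/4$. By Young's inequality,
\[
cb^{-1/2}|\psi|^{3/2}\E\xi^2=c(\mu\psi^2)^{3/4}\Big(\frac{(\E\xi^2)^4}{\mu^3b^2}\Big)^{1/4}\le\frac{\mu\psi^2}4+c_0\frac{(\E\xi^2)^4}{\mu^3b^2}.
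\]
Adding the terms proves the lemma. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:budget}}

Let $M_k=\sum_{t\le k}I_j(C_{ji}-[R_j-R_{ji}]^+)$. Given the past and the current CSI and schedule, each increment has mean zero and lies in an interval of length $I_jR_j$. By Hoeffding's lemma,
\[
\exp\Big(\frac{M_k}r-\frac1{8r^2}\sum_{t\le k}I_jR_j^2\Big)
\]
is a supermartingale. Ville's inequality and a union bound over $r,j,i$ show that, with probability at least $1-\gamma$, $M_k\le m_j(k)$ for all $k,j,i$. With perfect CSI, $M_k=0$.

Write $\kappa_j(k)=\min_i\sum_{t\le k}I_jC_{ji}-m_j(k)$. By \eqref{eq:budget},
\[
\sum_{t\le k}D_j^p\le\sum_{t\le k}A_j^p\le\max_{t\le k}[\kappa_j(t)]^+.
\]
This gives admissibility always, and \eqref{eq:prefix} on the event above.

If $k\le T$ is the last block in which $A_j^p<a_j^p$, then $\sum_{t\le k}A_j^p\ge\kappa_j(k)$. This gives the stated bound, because $m_j$ is nondecreasing. Finally, $\limsup\E m_j(T)/T\le\E R_j^2/(8r)$ for every $r$. \hfill$\blacksquare$

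\subsection{Proof of Theorem~\ref{thm:alg}}

We have $0\le a_j^\tau\le\sqrt b/2$, and $a_j^\tau=0$ when $Z_j^\tau\ge b-\sqrt b/2$. By induction, $Q_j^\tau\le Z_j^\tau\le b$. Security follows from Lemma~\ref{lem:budget}, or from $D_j^p\le I_jC_{j0}$ in the per-block variant. Since the loss is at most $U^*$, we may assume that $b$ is large. For general utilities, put $\alpha=0$.

\emph{Learning.} Let $\epsilon_\ell=\sup_\theta\|\hat x(J_\theta)-x(J_\theta)\|_\infty$ in epoch $\ell$, the supremum being over rational weights. Each event $\{J_\theta=j\}$ is an intersection of at most $n$ half-spaces in the variables $(R,C)$, so these events form a VC class. The uniform law of large numbers holds for a VC class multiplied by an integrable function \cite[Secs.~2.4, 2.6]{VW}. Hence $\E\epsilon_\ell\to0$.

The closed convex hull of the $x(J_\theta)$ is $\mathcal X$, because the two sets have the same support function. Consequently, $[\hat\lambda-\epsilon_\ell]^+\in\cC$ coordinatewise. Likewise, $[\lambda-\epsilon_\ell]^+$ is feasible in Step (1) for every $\lambda\in\cC$. By compactness, the distance $d_\ell$ from $\hat\lambda$ to the set $\mathcal O$ of maximizers of $U$ on $\cC$ tends to zero with $\epsilon_\ell$.

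\emph{One queue in one epoch.} Condition on the history at the start of the epoch, assume $\epsilon=\epsilon_\ell\le1$, and drop $j,\tau$. Then $\hat\lambda\le c$. The services $s(k)$ are iid and bounded by $R_j(k)$, and $|\E s-\hat\lambda|\le2\epsilon$ in both variants. We claim that over the first $t$ blocks of the epoch, with $\delta=b^{-2}+\epsilon+b/t$,
\begin{equation}\label{eq:epoch}
\frac1t\sum_k\E(a-\hat\lambda)^2\le c\delta,\qquad \frac1t\sum_k\E(a-\hat\lambda)\ge-c\delta .
\end{equation}
If $\hat\lambda\le2\epsilon$, this follows from $|a-\hat\lambda|\le\hat\lambda$. Otherwise $\E s\le2\hat\lambda$, and H\"older's inequality gives
\[
\E s^2\le(\E s)^{3/4}(\E s^5)^{1/4}\le c\hat\lambda^{3/4}.
\]
So, for $\mu=\hat\lambda$ and $\xi=\hat\lambda-s$, the bracket in Lemma~\ref{lem:drift} is at most $c$.

Let $w=[s-Z]^+$ be the unused service, so that $Z(k+1)=Z+a-s+w$. If $w>0$, then $Z(k+1)=a\le\sqrt b/2$, and $\psi=-1$ up to that point. Thus $\Phi(Z(k+1))=\Phi(Z+a-s)-w$ in all cases. Summing the inequality of Lemma~\ref{lem:drift} gives
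\[
\frac1t\sum_k\E\big[\tfrac12\hat\lambda\psi(Z)^2+w\big]\le c\delta .
\]
The first part of \eqref{eq:epoch} follows from $a-\hat\lambda=-\hat\lambda\psi$. The second follows from $a-\hat\lambda=Z(k+1)-Z(k)+(s-\hat\lambda)-w$.

\emph{Utility.} For each coordinate and each $\lambda\in\mathcal O$, there is a slope $\sigma\in[0,c]$ such that
\begin{equation}\label{eq:holder}
U_j^\tau(a)\ge U_j^\tau(\lambda_j^\tau)+\sigma(a-\lambda_j^\tau)-c|a-\lambda_j^\tau|^{1+\alpha}\qquad(a\ge0).
\end{equation}
To see this, let $[r_1,r_2]$ be the projection of $\mathcal O$ on that coordinate. The function $U_j^\tau$ is affine on this interval, because a sum of concave functions is constant on $\mathcal O$. If $r_2=0$, take $\sigma=0$. Otherwise, either $r_1>0$ or $U_j^\tau$ is linear near zero. In both cases $U_j^\tau$ is Lipschitz on a neighborhood of $[r_1,r_2]$ in $[0,\infty)$, with an $\alpha$-H\"older derivative if $\alpha>0$. This proves \eqref{eq:holder} for $a$ near $\lambda_j^\tau$. For other $a$ it follows from $U_j^\tau\ge0$, after enlarging $c$.

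Apply \eqref{eq:holder} at the point of $\mathcal O$ nearest to $\hat\lambda$. By \eqref{eq:epoch} and Jensen's inequality,
\[
\frac1t\sum_k\E U(a(k))\ge U^*-c\big(\delta+\delta^{(1+\alpha)/2}+d_\ell+d_\ell^{1+\alpha}\big).
\]
When $\epsilon_\ell>1$, we use $U\ge0$ instead. There are $O(\log T)$ epochs up to time $T$, so the terms $b/t$ contribute $o(T)$ in total. Hence the long-run average of $\E U(a(k))$ is at least $U^*-cb^{-1-\alpha}$.

\emph{The budget is asymptotically free.} We have $\sum_{t\le k}a_j^p\le b+\sum_{t\le k}s_j^p$. Moreover, $\E_k[s_j^p-I_jC_{ji}]\le2\epsilon_\ell$ and $|s_j^p-I_jC_{ji}|\le R_j$. Doob's inequality and Lemma~\ref{lem:budget} give $\E\sum_{k\le T}(a_j^p-A_j^p)=o(T)$. Concavity gives $U_j^p(a)-U_j^p(A)\le U_j^p(a-A)$. By Jensen's inequality and continuity at zero, the average utility lost in Step (4) tends to zero. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:univ}}\label{app:univ}

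\emph{Overflow.} Given proposed admissions $a(k)$ and services $s(k)$ at a node, we enforce the buffer bound by
\begin{equation}\label{eq:clip}
Q(k+1)=\min\{B,[Q(k)-s(k)]^++a(k)\}.
\end{equation}
The excess $e(k)$ is refused, in proportion from the two types. Suppose a sequence $\tilde Q(k)\le B$ satisfies $[\tilde Q(k)-s(k)]^++a(k)\le\tilde Q(k+1)+\rho(k)$, with $\rho\ge0$. Considering separately the cases $e(k)=0$ and $Q(k+1)=B$ gives
\[
[Q-\tilde Q]^+(k+1)+e(k)\le[Q-\tilde Q]^+(k)+\rho(k).
\]
Hence
\begin{equation}\label{eq:over}
\sum_ke(k)\le[Q(1)-\tilde Q(1)]^++\sum_k\rho(k).
\end{equation}
In particular, running a policy designed for empty initial buffers from nonempty ones causes an overflow of at most $B$ per node.

\emph{An upper bound on utility.} Put $z_{ji}=I_jC_{ji}-A_j^p$. Let $\mathcal Y_B$ be the closed convex hull of all limit points of $T^{-1}\sum_{k\le T}\E(g(k),z(k))$, over all policies with $Q_j\le B$, admissible or not. This set is compact. Define
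\begin{equation}\label{eq:gB}
g_B=\max\{g:(g,z)\in\mathcal Y_B,\ z\ge0\}.
\end{equation}
The limit points of an admissible policy have $z\ge0$, so $\Delta(B)\ge U^*-g_B$. It remains to attain $g_B$.

\emph{Frame rules.} A frame rule is a causal rule for scheduling and proposing admissions over $m$ blocks. It is run from empty buffers with full service and \eqref{eq:clip}. Let $(g,z)$ be its expected per-block averages, and let $L$ be a Lipschitz constant of the utilities. Its \emph{score} is
\[
g-L\sum_{j,i}[-z_{ji}]^+-nLB/m .
\]
The supremum of the scores is at least $g_B$. Indeed, approximate the maximizer in \eqref{eq:gB} by a finite convex combination of limit points. Approximate each limit point by a long initial segment of a policy, and concatenate these segments in the right proportions. By \eqref{eq:over}, the overflow per block is as small as we wish.

Now consider the rules whose decisions are rational step functions, on finite rational grids, of the states and of a uniform random variable. They form a countable family that does not depend on the law. Under any law, the decisions of any frame rule are limits in probability of such functions. By dominated convergence, the countable family has the same supremum of scores. Fix an enumeration of it.

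\emph{Selection.} At the start of epoch $\ell$, consider those among the first $\ell$ rules that have $m\le\ell$. Estimate their scores by simulation on the past states, cut into frames. The largest estimation error has expectation $O(\ell^{3/2}2^{-\ell/2})$. Therefore the expected true score of the empirically best rule tends to the supremum.

Repeat this rule throughout the epoch. Admit nothing in an incomplete last frame, or if there is no candidate. Pass the resulting admissions through \eqref{eq:clip} for buffers that are never reset, and then through \eqref{eq:budget}. The policy is prior-free and $\gamma$-secure, and $Q_j\le B$.

By \eqref{eq:over}, overflow costs at most $nLB$ in utility per frame. Let $T_\ell$ be the number of blocks of epoch $\ell$ up to time $T$, and let $z^{(\ell)}$ belong to the selected rule. Frames have length at most $\log_2T$. So Doob's inequality over frames and Lemma~\ref{lem:budget} bound the expected total amount refused by \eqref{eq:budget} by
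\[
\sum_\ell T_\ell\sum_{j,i}\E[-z_{ji}^{(\ell)}]^++o(T).
\]
Both costs are included in the score. The long-run utility is therefore at least $g_B$. This proves the theorem and shows that $\Delta(B)=U^*-g_B$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:ray}}\label{app:ray}

Clearly $\E C_{ji}>0$. With perfect CSI, condition on the cross gains. In every case $\iota_j$ is then an increasing function of $R_j$ alone. Its slope is at least $u_j$, and it is $C^1$ except at finitely many points. The $R_j$ are independent, with positive continuous densities $p_j$ on $(0,\infty)$.

Thus ties have probability zero, each node wins with positive probability, and the rate of the winner has no atoms. So no nonzero linear combination of the entries of $s_\theta$ is constant, and $\Sigma$ is positive definite.

For $n=1$, $F$ is linear. For $n\ge2$,
\[
\frac{\partial F}{\partial u_j}=\E\int_{t_j}^\infty rp_j(r)\,dr,\qquad t_j=\iota_j^{-1}\Big(\max_{l\ne j}\iota_l(R_l)\Big).
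\]
The function $rp_j(r)$ is bounded and continuous. The threshold $t_j$ is locally Lipschitz in $u$, with constant at most $c\max_lR_l$. For each fixed $\theta$, it is almost surely $C^1$ near $\theta$. By dominated convergence, $\nabla_u^2F$ exists and is continuous in $\theta$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Write $\av{X}$ for the limit of $T^{-1}\sum_{k\le T}\E X(k)$ along a sequence of horizons on which all the averages considered converge. Let $y_j=A_j-D_j$, and let $z$ be as in Appendix~\ref{app:univ}. For $u>0$ and $v\ge0$, define
\[
\mathcal R_\theta=\sum_{j,\tau}\Big[\max_{a\ge0}\big(U_j^\tau(a)-q_j^\tau a\big)-U_j^\tau(A_j^\tau)+q_j^\tau A_j^\tau\Big]
+\Big[\max_j\iota_j-\sum_jI_j\iota_j\Big]+\sum_ju_j(I_jR_j-D_j).
\]
Every term is nonnegative. If $\theta$ is determined before block $k$, direct substitution gives
\begin{equation}\label{eq:id}
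\E_k[g-u\cdot y+v\cdot z+\mathcal R_\theta]=\Psi(\theta).
\end{equation}

\subsection{Bounds on the Constant}

Take $f=-\sum_j(\Sigma_{jj}/\kappa_j)\ln\cos(w(x_j-\frac12))$ near the cube, with $w<\pi$. Since $K\preceq\diag(\kappa_j)$, the squared tangents in $\cH f$ can be dropped, leaving $\cH f\ge\frac{w^2}2\sum_j\Sigma_{jj}^2/\kappa_j$. Let $w\to\pi$.

For the upper bound, let $p(x)=\prod_j2\sin^2(\pi x_j)$. Integrating by parts and completing the square gives, for every $f$,
\[
\int_{[0,1]^n}p\,\cH f\le\frac18\int_{[0,1]^n}\frac{\nabla p^{\!\top}\Sigma K^{-1}\Sigma\nabla p}{p}=\frac{\pi^2}2\tr(\Sigma K^{-1}\Sigma).
\]
This proves (b).

\subsection{Converse}

Fix a minimizer $\theta^*=(u^*,v^*)$, and a smooth $f$ that is bounded together with its first three derivatives. Consider admissible policies with finite average backlog and loss $O(B^{-2})$. We show that
\begin{equation}\label{eq:test}
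B^2\cdot\text{loss}\ge\av{\cH f(Q/B)}-o(1)\qquad(B\to\infty),
\end{equation}
uniformly over these policies. Choose horizons along which $\E Q(T+1)$ is bounded. Then $\av y=0$ and $\av z\ge0$, so \eqref{eq:id} gives $\av{\mathcal R_{\theta^*}}=O(B^{-2})$.

\emph{The increments are close to those of the static rule.} Let $y^*(k)=a_{\theta^*}-s_{\theta^*}(k)$. It is independent of the past, with mean zero and covariance $\Sigma$. Using $\ell_1$ norms, $\zeta:=|y-y^*|\le\zeta_1+\zeta_2$, where
\[
\zeta_1=\sum_{j,\tau}|A_j^\tau-a_j^\tau(\theta^*)|,\qquad \zeta_2=|D-s_{\theta^*}|.
\]
Since the utilities are concave with $U''<0$, we have $\min(\zeta_1^2,\zeta_1)\le c\mathcal R_{\theta^*}$. Hence $\av{\min(\zeta_1^2,B\zeta_1)}=O(1/B)$.

The frequency with which $J_{\theta^*}$ is not scheduled is at most $B\av{\mathcal R_{\theta^*}}$ plus the probability that the two largest indices are within $1/B$. Both terms tend to zero. The average unused service is $O(B^{-2})$. As $\zeta_2\le2\max_jR_j$, it follows that $\av{\zeta_2^2}\to0$. Therefore
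\begin{equation}\label{eq:close}
\av{\min(\zeta^2,B\zeta)}\to0 .
\end{equation}

\emph{Taylor expansion.} Let $x=Q(k)/B$ and $r(y)=f(x+y/B)-f(x)-\nabla f(x)\cdot y/B$. We have $|\nabla r(y)|\le cB^{-2}\min(B,|y|)$. Hence, for every $\eta\in(0,1)$,
\[
B^2|r(y)-r(y^*)|\le c\zeta\min(B,\zeta+|y^*|)\le c\eta|y^*|^2+c\eta^{-1}\min(\zeta^2,B\zeta).
\]
Also $B^2\E_kr(y^*)=\frac12\tr(\Sigma\nabla^2f(x))+O(1/B)$. The increments of the bounded process $f(Q/B)$ average to zero. With \eqref{eq:close}, this yields
\[
\av{\nabla f\cdot y/B}=-\av{r(y)}=-\frac{\av{\tr(\Sigma\nabla^2f)}+o(1)}{2B^2}.
\]

Now apply \eqref{eq:id} with $u=u^*+\nabla f(x)/B$ and $v=v^*$. We have
\[
\Psi(u,v^*)\le U^*+\frac{\nabla f^{\!\top}K\nabla f+o(1)}{2B^2}.
\]
This holds also in the presence of marginal flows, since $K$ includes the larger of their two one-sided second derivatives. Thus
\[
\av g\le\av{\Psi(u,v^*)}+\av{\nabla f\cdot y/B}\le U^*-\frac{\av{\cH f}-o(1)}{B^2},
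\]
which is \eqref{eq:test}.

If $Q_j\le B$, then $x\in[0,1]^n$, and any smooth $f$ may be cut off outside the cube. This proves the lower bound in (a). For (c), take $f=-t\cos(x_j/2)$ with $t=\Sigma_{jj}/(4K_{jj})$. Since $\av{x_j}\le1$ and $\cos(x_j/2)\ge1-x_j/2$,
\[
\av{\cH f}\ge\frac{t\Sigma_{jj}}{16}-\frac{t^2K_{jj}}8=\frac{\Sigma_{jj}^2}{128K_{jj}}.
\]
Per-block policies are admissible for the single function $C_{j0}$, so the same proof applies to them.

\subsection{Achievability}

Assume that no flow is marginal at any minimizer. We work along a sequence $B\to\infty$ on which $B^2\Delta(B)$ tends to its upper limit.

\emph{Step 1: pricing the secrecy constraints.} Scheduling uniformly and admitting nothing gives a point of $\mathcal Y_B$ with $g=0$ and $z_{ji}=\E C_{ji}/n>0$. Lagrange duality in \eqref{eq:gB} therefore gives $v_B\ge0$ with
\begin{equation}\label{eq:lag}
U^*-\Delta(B)=g_B=\max_{(g,z)\in\mathcal Y_B}(g+v_B\cdot z).
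\end{equation}
Since $g_B\le U^*$, evaluating at the same point shows that $v_B$ is bounded.

Let $u_B$ minimize $\Psi(\cdot,v_B)$, and put $\theta_B=(u_B,v_B)$. The vectors $u_B$ exist and stay in a compact subset of $(0,\infty)^n$. Indeed, $\Psi\ge u_j\E R_j$, and $\partial\Psi/\partial u_j<0$ when $u_j<(U_j^o)'(\E R_j)$. Thus $\nabla_u\Psi(\theta_B)=0$, and along a subsequence $\theta_B\to\theta^*$.

Consider the static rule with admissions $a_j^\tau(\theta_B)$ and scheduler $J_{\theta_B}$, subject to \eqref{eq:clip}. At each node $\E(a-s)=0$, and
\[
Q(k+1)^2+2Be(k)\le Q(k)^2+s^2+a^2+2Q(k)(a-s).
\]
So its overflow rate is $O(1/B)$. By \eqref{eq:lag}, $U^*\ge g_B\ge\Psi(\theta_B)-O(1/B)$. Hence $\theta^*$ minimizes $\Psi$.

Let $\Sigma,K,\Gamma$ refer to $\theta^*$. Since $\Psi(\theta_B)\ge U^*$, it now suffices to construct policies with $Q_j\le B$ and
\begin{equation}\label{eq:goal}
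\av{g+v_B\cdot z}\ge\Psi(\theta_B)-(\Gamma+\varepsilon)/B^2
\end{equation}
for any given $\varepsilon>0$ and all large $B$.

\emph{Step 2: a periodic problem.} Fix $\eta\in(0,\frac14)$ and $M\ge1$. Choose smooth functions
\[
\chi:\mathbb R\to[-2\eta,1+2\eta],\qquad \omega:\mathbb R^n\to[0,1],
\]
with period $3$ in each variable. We require $\chi(t)=t$ on $[-\eta,1+\eta]$, $\omega=0$ on $[0,1]^n$, and $\omega=1$ outside the periodic copies of $(-\eta,1+\eta)^n$. Then
\begin{equation}\label{eq:flat}
\omega(x)<1\quad\Longrightarrow\quad\chi'(x_j)=1,\ \ \chi''(x_j)=0\ \text{ for all }j.
\end{equation}
There are a constant $\Gamma_M$ and a smooth periodic function $f$ such that
\begin{equation}\label{eq:cell}
\tfrac12\tr(\Sigma\nabla^2f)-\frac{\nabla f^{\!\top}K\nabla f}{2(1+M\omega)}+M\omega=\Gamma_M .
\end{equation}
This is the classical periodic ergodic problem for a uniformly elliptic operator with a smooth, coercive quadratic Hamiltonian; see, e.g., \cite{BS}.

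We recall why it is solvable. With right side $\varrho f$, where $\varrho\in(0,1)$, the constants $0$ and $M/\varrho$ are a sub- and a supersolution, so there is a smooth periodic solution between them. At a maximum of $|\nabla f|$, the differentiated equation gives $|\nabla^2f|^2\le c(1+|\nabla f|^3)$. The equation itself gives $|\nabla f|^2\le c(1+|\nabla^2f|)$. So $\nabla f$ is bounded uniformly in $\varrho$, and elliptic regularity allows $\varrho\to0$.

On the cube, \eqref{eq:cell} reads $\cH f=\Gamma_M$. Therefore $\Gamma_M\le\Gamma$, by \eqref{eq:Gamma}. Write $\|\phi\|^2=\phi^\top K^{-1}\phi$, and set
\[
\phi=-\frac{K\nabla f}{1+M\omega},\qquad \tilde\phi_j(x)=\chi'(x_j)\phi_j(x)+\tfrac12\chi''(x_j)\Sigma_{jj}.
\]
Then \eqref{eq:cell} becomes
\begin{equation}\label{eq:cell2}
\tfrac12\tr(\Sigma\nabla^2f)+\phi\cdot\nabla f+\tfrac12(1+M\omega)\|\phi\|^2+M\omega=\Gamma_M .
\end{equation}
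Below, $c_\eta$ does not depend on $M$ or $B$. The terms $o(1)$ refer to $B\to\infty$ with $\eta,M$ fixed, and they are uniform in the state.

\emph{Step 3: the main part of the buffer.} Let $\beta=B/(1+6\eta)$. The controller keeps a vector $X(k)\in\mathbb R^n$, initially zero. In block $k$ it uses the weights
\[
\theta=(u_B+\delta,v_B),\qquad \delta=-K^{-1}\tilde\phi(X(k))/\beta .
\]
It schedules $J_\theta$ and offers the service $s=s_\theta$. With $\xi=\E_ks-s$, it updates
\[
X(k+1)=X(k)+\xi/\beta+\phi(X(k))/\beta^2 .
\]
The Hessian $\nabla_u^2\Psi$ is continuous at $\theta^*$, because no flow is marginal. The covariance $\Sigma(\cdot)$ is continuous by dominated convergence. Hence
\begin{equation}\label{eq:mean}
a_\theta-s=\xi+\tilde\phi/\beta+o(1/\beta),\qquad \E_k[\xi\xi^\top]=\Sigma+o(1).
\end{equation}

Expand the bounded process $f(X(k))$ to second order and average. By \eqref{eq:cell2},
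\[
\av{\tfrac12(1+M\omega)\|\phi\|^2+M\omega}\le\Gamma+o(1).
\]
Together with \eqref{eq:flat}, this gives
\begin{equation}\label{eq:layer1}
\av\omega\le c_\eta/M+o(1),\qquad \av{\tfrac12\|\tilde\phi\|^2}\le\Gamma+c_\eta/M+o(1).
\end{equation}

\emph{Step 4: a small reserve absorbs the remainder.} Define
\[
\xi_j'=(a_\theta-s)_j-\beta\big[\chi(X_j(k+1))-\chi(X_j(k))\big].
\]
By \eqref{eq:mean} and Taylor's formula,
\[
\xi_j'=(1-\chi'(X_j))\xi_j+\frac{\chi''(X_j)}{2\beta}(\Sigma_{jj}-\xi_j^2)+o(1/\beta)(1+|\xi_j|^3).
\]
Thus $\E_k\xi_j'=o(1/\beta)$. By \eqref{eq:flat}, the conditional second and fifth absolute moments of $\xi_j'$ are at most $c_\eta\omega+o(1)$.

At each node, designate one flow with $a_j^\tau(\theta^*)>0$. Fix $\mu>0$ smaller than half of each designated rate. Use $\psi$ and $\Phi$ with $b=\eta\beta$, and keep counters, initially zero, with
\[
Z_j(k+1)=Z_j(k)-\mu\psi(Z_j(k))+\xi_j'+\rho_j .
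\]
Here $\rho_j$ is the smallest correction that keeps $Z_j(k+1)$ in $[0,b]$. This correction lowers $\Phi$ by exactly $|\rho_j|$. Lemma~\ref{lem:drift}, the bound $\psi\E_k\xi_j'\le\mu\psi^2/4+(\E_k\xi_j')^2/\mu$, and \eqref{eq:layer1} give
\begin{equation}\label{eq:layer2}
\av{\psi(Z_j)^2+|\rho_j|}\le\frac{c_\eta/M+o(1)}{\beta^2}.
\end{equation}

The controller proposes the admissions $a_j^\tau(\theta)$, with $\mu\psi(Z_j)$ subtracted from the designated flow. These are nonnegative for large $B$. Let $\tilde a_j$ be their total at node $j$. The sequence
\[
\tilde Q_j=\beta\big(\chi(X_j)+3\eta\big)+Z_j\in[\eta\beta,B]
\]
satisfies $\tilde Q_j(k+1)=\tilde Q_j(k)+\tilde a_j-s_j+\rho_j$. For large $B$, also $\tilde a_j\le\eta\beta\le\tilde Q_j(k+1)$. Run the real queues by \eqref{eq:clip}. By \eqref{eq:over}, the overflow rate is at most $\av{|\rho_j|}$. Since $\tilde Q_j$ is bounded, also $|\av{\tilde a_j-s_j}|\le\av{|\rho_j|}$.

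\emph{Step 5: the utility.} First omit the corrections $\mu\psi$ and the overflow. The definition of $\Psi$ then gives
\[
\E_k\big[g+v_B\cdot z-u_B\cdot(a_\theta-s)\big]=\Psi(\theta)-\delta\cdot\nabla_u\Psi(\theta)
=\Psi(\theta_B)-\frac{\|\tilde\phi\|^2+o(1)}{2\beta^2}.
\]

Now include the corrections, replacing $a_\theta$ by $\tilde a$. The marginal utility of a designated flow differs from its price at $\theta_B$ by $\delta_j$. So the left side decreases by at most $c\sum_j(|\delta_j||\psi(Z_j)|+\psi(Z_j)^2)$. By \eqref{eq:layer1}, \eqref{eq:layer2} and the Cauchy--Schwarz inequality, the average of this amount is at most $(c_\eta M^{-1/2}+o(1))/\beta^2$.

Overflow does not decrease $z$, and it costs at most $c$ in utility per unit refused. Its cost and the term $u_B\cdot\av{\tilde a-s}$ are both bounded by \eqref{eq:layer2}. Altogether,
\[
\av{g+v_B\cdot z}\ge\Psi(\theta_B)-\frac{(1+6\eta)^2\big(\Gamma+c_\eta M^{-1/2}+o(1)\big)}{B^2}.
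\]
Choosing $\eta$ small and then $M$ large proves \eqref{eq:goal}. Hence $\limsup_{B\to\infty}B^2\Delta(B)\le\Gamma^*$, which completes the proof of (a). \hfill$\blacksquare$

\end{document}
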